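# Stability of Bures geodesics and rigidity of the quantum speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum evolution saturates the Mandelstam–Tamm bound precisely when it runs along a shortest Bures geodesic arc, and these arcs are known for end states of any rank. We obtain the quantitative form of this classification, in finite and infinite dimensions. The evolutions missing the bound by a deficit $\delta$ all stay within trace distance $O(\sqrt\delta)$ of shortest arcs with the same end states if and only if an explicit number $\mathcal N$ is finite. For every pair of states, $\mathcal N$ gives the best constant up to a factor $\sqrt2$ and a bounded additive term. If the ends of the arc may move, the constant becomes universal. Through any intermediate state of the evolution there passes a shortest arc that tracks it with infidelity $O(\delta)$, and we find the optimal coefficient. We deduce a remainder term for the quantum speed limit. We also prove that every shortest arc is a limit of arcs joining faithful states, which Carrasco and Spehner had to assume.

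## I. Introduction

The Mandelstam–Tamm (MT) bound limits how fast a quantum state can change at a given energy uncertainty [1]. In geometric form, it says that the length of an evolution is at least the distance between its end states. The relevant metric is the Fubini–Study metric for pure states [2] and the Bures metric for mixed states [3,4]. The fastest evolutions are therefore the shortest geodesic arcs.

For faithful states these arcs are described in [5,6]. Carrasco and Spehner [7] treated non-faithful density matrices. Assuming that every shortest arc is a limit of regularized ones, they found a formula for the arcs and a sufficient condition for uniqueness, which they conjectured to be necessary. Complete classifications exist in neighboring settings. Thanwerdas and Pennec [8] parametrized the minimizing geodesics between real covariance matrices by a ball of contractions, and Yun and Zemel [9] described them on real Hilbert spaces. Alberti [10] determined the shortest Bures paths, and when they are unique, for states on $C^*$-algebras. We recover the exact classification below as a limiting case and do not claim it as new.

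These results concern exact saturation, and say nothing about a protocol that is only nearly optimal. The closest quantitative results that we know are of three kinds.

- Bostanci, Metger and Yuen [11] proved that nearly optimal Uhlmann transformations are close to the canonical one. Their bound is finite-dimensional and involves a spectral gap and an obliqueness parameter.
- The variance inequalities of [12,13] control approximate barycenters, and hence approximate midpoints. They require extendible geodesics or strongly convex transport potentials, and they imply uniqueness of the barycenter.
- Approximate optimizers of convex problems are close to exact optimizers of nearby problems [14]. In optimal transport this is quantified by Minty's change of variables [15], an idea that we borrow.

In this paper we prove stability estimates for whole evolutions, together with matching lower bounds. No assumption is made on the ranks, the spectra, the dimension, or the uniqueness of the arc.

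Section II sets up the geometry and summarizes the results. Section III derives the basic inequalities for nearly optimal evolutions. They are applied to fixed end states in Sec. IV, to movable end states in Sec. V, and to regularization in Sec. VI. Examples are given in Sec. VII and conclusions in Sec. VIII. Two technical proofs are deferred to the appendices.

## II. Shortest and almost shortest arcs

### A. The case of a qubit

Take two pure qubit states at distance $\pi/2-\epsilon$. They lie on a great circle of the Bloch sphere, of Bures length $\pi$, and the unique shortest arc is the smaller part of this circle. The larger part is longer by only $2\epsilon$, yet the midpoints of the two parts are orthogonal states. Thus no estimate with fixed end states can be uniform in these states.

On the other hand, cutting a piece of length $\epsilon$ off the larger part turns it into a shortest arc. This suggests two questions. Which quantity governs stability when the end states are fixed? Is there a universal estimate when they may move?

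### B. Shortest arcs for general quantum systems

Let $\mathcal H$ be a separable complex Hilbert space. We use the fidelity $F(\rho,\sigma)=\|\sqrt\sigma\sqrt\rho\|_1^2$, the Bures distance $d=\arccos\sqrt F$, and the trace distance $D=\frac12\|\rho-\sigma\|_1$. A *shortest arc* is a curve parametrized by arc length whose length equals the distance between its ends.

A nonzero Hilbert–Schmidt operator $W$ from an ancilla space to $\mathcal H$ defines the state $[W]=WW^\dagger/\|W\|_2^2$. If $\|W\|_2=1$, we call $W$ an *amplitude* of this state. We write $\langle W,Z\rangle=\operatorname{tr}W^\dagger Z$. By polar decomposition,
$$\sqrt{F([W],[Z])}=\frac{\|W^\dagger Z\|_1}{\|W\|_2\|Z\|_2}. \tag{1}$$
Hence $d([W],[Z])$ is at most the angle between $W$ and $Z$, with equality when $W^\dagger Z\ge0$ [16]. In the latter case the states $[\alpha W+\beta Z]$, $\alpha,\beta\geq0$, fill a shortest arc. Together with the inequality $D\le\sin d$ [17], Eq. (1) gives
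$$D([W],[Z])\le\sin d([W],[Z])\le\|W-Z\|_2\qquad\text{if }\|W\|_2=1. \tag{2}$$

Fix two states $\rho_1\ne\rho_2$ and let $\theta=d(\rho_1,\rho_2)$. Write the singular value decomposition
$$\sqrt{\rho_2}\sqrt{\rho_1}=\sum_{k\in I}\lambda_k|v_k\rangle\langle u_k|,\qquad \lambda_k>0 .$$
Complete the singular vectors to orthonormal bases $\{u_k\}_{k\in I\cup I_1}$ and $\{v_k\}_{k\in I\cup I_2}$ of the supports of $\rho_1$ and $\rho_2$. The index sets $I,I_1,I_2$ are taken disjoint, and $\lambda_k=0$ on $I_1\cup I_2$. On the ancilla $\mathcal K=\ell^2(I\cup I_1\cup I_2)$ define
$$a=\sum_{k\in I\cup I_1}\sqrt{\rho_1}\,|u_k\rangle\langle k|,\qquad b=\sum_{k\in I\cup I_2}\sqrt{\rho_2}\,|v_k\rangle\langle k| . \tag{3}$$
These are amplitudes of $\rho_1$ and $\rho_2$. They satisfy $a^\dagger b=\Lambda:=\sum_k\lambda_k|k\rangle\langle k|$, and $\operatorname{tr}\Lambda=\cos\theta$. Let $\Pi$ be the projector onto $\ell^2(I)$ and $\Pi^\perp=1-\Pi$.

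For each contraction $R:\ell^2(I_1)\to\ell^2(I_2)$, the curve found in [7] is
$$\gamma_R(\tau)=\frac{\sin^2(\theta-\tau)\,\rho_1+\sin^2\tau\,\rho_2+\sin(\theta-\tau)\sin\tau\,\big(b(\Pi+R)a^\dagger+\text{h.c.}\big)}{\sin^2\theta}, \tag{4}$$
with $0\le\tau\le\theta$. To see that it is a shortest arc, dilate $R$ to the unitary
$$\tilde R=\begin{pmatrix}\sqrt{1-R^\dagger R}&-R^\dagger\\ R&\sqrt{1-RR^\dagger}\end{pmatrix}$$
on $\ell^2(I_1)\oplus\ell^2(I_2)$, and put $U_R=\Pi+\tilde R$. Then $a^\dagger bU_R=\Lambda\ge0$, and $\gamma_R$ is the image of the great circle arc from $a$ to $bU_R$.

For non-faithful states there may be no positive operator $M$ with $\rho_2=M\rho_1M$. The next lemma provides a substitute. It is an instance of Krein's extension theorem [18] in Minty's variable $a+b$. We prove it with Douglas' lemma [19], which states that $AA^\dagger\le BB^\dagger$ implies $A=BV$ for some contraction $V$.

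**Lemma 1.** *Let $z=a+b$. There are operators $E_1,E_2\ge0$ on $\mathcal H$ such that $E_1+E_2=1$, $a=E_1z$ and $b=E_2z$.*

*Proof.* Let $S=z^\dagger b=\Lambda+b^\dagger b\ge b^\dagger b$. Then $b=BS^{1/2}$ for a contraction $B$ vanishing on $\ker S$. From $z^\dagger BS^{1/2}=S$ we get $z^\dagger B=S^{1/2}$. Hence $E_2=BB^\dagger$ satisfies $0\le E_2\le1$ and $E_2z=BS^{1/2}=b$. ∎

Set $G=\sqrt{E_1E_2}$. Since $(Gz)^\dagger Gz=\Lambda$, there is a partial isometry $J$ such that
$$Gz=J\Lambda^{1/2},\qquad E_1b=E_2a=GJ\Lambda^{1/2}. \tag{5}$$
For $0<L<\pi$ and $0\le t\le L$ we write
$$\alpha_t=\frac{\sin(L-t)}{\sin L},\qquad\beta_t=\frac{\sin t}{\sin L},\qquad X_t=\alpha_tE_1+\beta_tE_2 . \tag{6}$$
The $X_t$ commute, and they have bounded inverses for $0<t<L$.

By (5), the operator $z_R=a+bU_R$ satisfies $E_1z_R=a$ and $E_2z_R=bU_R$. Taking $L=\theta$ in (6), we obtain
$$\gamma_R(\tau)=X_\tau\,z_Rz_R^\dagger\,X_\tau . \tag{7}$$
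Thus the rank of $\gamma_R(\tau)$ is constant for $0<\tau<\theta$, and is no larger at the ends.

Equation (5) also gives $E_2(bRa^\dagger+\text{h.c.})=bRa^\dagger$. Since $a$ is injective on $\ell^2(I_1)$ and $b$ is injective on $\ell^2(I_2)$, distinct contractions give distinct arcs.

### C. Overview of the results

Consider an evolution of length $L$ from $\rho_1$ to $\rho_2$, and let $\delta=\cos\theta-\cos L$.

Theorem 1 answers the first question of Sec. II A. The evolution stays within trace distance of order $(1+\mathcal N)\sqrt\delta$ of one arc $\gamma_R$, with $\mathcal N$ given by (14). A matching lower bound holds for each pair of states.

Theorem 2 answers the second question. For example, if $L\le\pi/2$, a shortest arc through the midpoint of the evolution follows it with fidelity at least $1-2\delta$ at all times. The factor 2 is optimal.

Theorem 3 uses Theorem 1 to prove the regularization hypothesis of [7].

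## III. Geometric quantum speed limit and its deficit

Let the system and an ancilla evolve unitarily from a pure state, with energy uncertainty $\Delta E$. The Bures distance between the system states at two instants is at most the integral of $\Delta E/\hbar$ between them [3,4]. We use the accumulated value of this integral as the time variable.

Accordingly, an *evolution of cost $L$* is a curve $t\in[0,L]\mapsto\rho(t)$ such that $d(\rho(s),\rho(t))\le|t-s|$. For a process of duration $t_f$ one has $L=t_f\overline{\Delta E}/\hbar$. Any curve of Bures length $L$, parametrized by arc length, is also an evolution of cost $L$.

Let $\rho(0)=\rho_1$ and $\rho(L)=\rho_2$. The MT bound reads $L\ge\theta$. We assume $L<\pi$ and define the *deficit*
$$\delta=\cos\theta-\cos L,\qquad 0\le\delta\le L-\theta. \tag{8}$$

The following form of Uhlmann's parallel transport requires no smoothness. It is proved in Appendix A.

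**Lemma 2.** *Every evolution has amplitudes $W_t$, defined on a common ancilla, such that $\|W_t-W_s\|_2\le|t-s|$.*

By Douglas' lemma, $W_0=aV_1$ and $W_L=bV_2$ with contractions $V_1,V_2$. We set
$$C=V_2V_1^\dagger,\qquad c=\operatorname{Re}\langle W_0,W_L\rangle=\operatorname{Re}\operatorname{tr}\Lambda C,$$
$$y_t=W_t-\alpha_tW_0-\beta_tW_L,\qquad \Xi=Gz(V_2-V_1). \tag{9}$$
The curve $y_t$ measures how much the lift bends. The operator $\Xi$ measures how far its ends are from being parallel. The deficit controls both.

**Lemma 3.** *One has $\cos L\le c\le\cos\theta$ and*
$$\|y_t\|_2^2\le2\alpha_t\beta_t(c-\cos L). \tag{10}$$
*If $s\le t$ and $A_1,A_2,B$ are commuting bounded self-adjoint operators on $\mathcal H$, then*
$$\|A_1y_s+A_2y_t+B\,\Xi\|_2^2\le2\delta\,\big\|\alpha_s\beta_sA_1^2+2\beta_s\alpha_tA_1A_2+\alpha_t\beta_tA_2^2+B^2\big\|. \tag{11}$$

*Proof.* On Lipschitz curves consider the form
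$$\mathcal Q(f,h)=\sin L\int_0^L\big(\langle\dot f,\dot h\rangle-\langle f,h\rangle\big)\,dt ,$$
and write $\mathcal Q(f)=\mathcal Q(f,f)$. Since $L<\pi$, Wirtinger's inequality shows that $\mathcal Q$ is positive on curves vanishing at both ends. Also $\mathcal Q(W)\le0$, because $\|\dot W_t\|_2\le1=\|W_t\|_2$ almost everywhere.

The curve $\bar W_t=\alpha_tW_0+\beta_tW_L$ solves $\ddot{\bar W}=-\bar W$. Integrating by parts gives $\mathcal Q(\bar W,y)=0$ and $\mathcal Q(\bar W)=-2(c-\cos L)$. Using also (5), we find
$$\mathcal Q(y)\le2(c-\cos L),\qquad\|\Xi\|_2^2=\|\Lambda^{1/2}(V_2-V_1)\|_2^2\le2(\cos\theta-c). \tag{12}$$
In particular $\cos L\le c\le\cos\theta$ and $\mathcal Q(y)+\|\Xi\|_2^2\le2\delta$.

Let $g_s(u)=\beta_{\min(s,u)}\alpha_{\max(s,u)}$. This function vanishes at both ends, solves $\ddot g_s=-g_s$ away from $s$, and its derivative jumps by $-1/\sin L$ at $s$. Hence $\mathcal Q(g_s\xi,h)=\langle\xi,h_s\rangle$ for every Hilbert–Schmidt operator $\xi$ and every $h$ vanishing at the ends. The Cauchy–Schwarz inequality now gives (10).

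Next put $f=g_sA_1\xi+g_tA_2\xi$. Then
$$\langle\xi,A_1y_s+A_2y_t+B\Xi\rangle=\mathcal Q(f,y)+\langle B\xi,\Xi\rangle .$$
Moreover $\mathcal Q(f)+\|B\xi\|_2^2=\langle\xi,N\xi\rangle$, where $N$ is the operator on the right of (11). Applying Cauchy–Schwarz and maximizing over $\|\xi\|_2=1$ proves (11). ∎

## IV. Stability with fixed end states

For operators on $\mathcal K$ we introduce
$$\|Y\|_\lambda^2=\|\Lambda^{1/2}Y\|_2^2+\|Y\Lambda^{1/2}\|_2^2=\sum_{j,k}(\lambda_j+\lambda_k)|Y_{jk}|^2,\qquad \|T\|_*^2=\sum_{\lambda_j+\lambda_k>0}\frac{|T_{jk}|^2}{\lambda_j+\lambda_k}. \tag{13}$$
Such denominators are familiar from the perturbation theory of the polar decomposition [20]. We define the *condition number* $\mathcal N\in[0,\infty]$ of the pair $(\rho_1,\rho_2)$ by
$$\mathcal N^2=\sup_{\|O\|\le1}\|a^\dagger Ob\|_*^2=\sup_{\|O\|\le1}\ \sum_{\lambda_j+\lambda_k>0}\frac{|\langle u_j|\sqrt{\rho_1}\,O\sqrt{\rho_2}\,|v_k\rangle|^2}{\lambda_j+\lambda_k}. \tag{14}$$
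It is symmetric in the two states and independent of the choice of bases. The pairs $j\in I_1$, $k\in I_2$ are left out of the sum. They correspond to a change of $R$, which costs nothing.

An evolution lives on $[0,L]$ and an arc on $[0,\theta]$. We match the two times by
$$\tau(t)=\arg(\alpha_t+\beta_te^{i\theta}).$$
Since $e^{it}=\alpha_t+\beta_te^{iL}$, one has $\tau(t)=t+O(L-\theta)$. Also $\tau(L/2)=\theta/2$. The best stability constant is
$$\kappa=\limsup_{L\downarrow\theta}\ \frac1{\sqrt\delta}\ \sup_{\rho(\cdot)}\ \inf_R\ \sup_t\ D\big(\rho(t),\gamma_R(\tau(t))\big), \tag{15}$$
where $\rho(\cdot)$ runs over the evolutions of cost $L$ from $\rho_1$ to $\rho_2$.

**Theorem 1.** *Let $\rho_1\ne\rho_2$ be arbitrary states.*

*(a) For every evolution of cost $L<\pi$ from $\rho_1$ to $\rho_2$, there is a contraction $R$ such that, for all $t$,*
$$D\big(\rho(t),\gamma_R(\tau(t))\big)\le\frac{\sqrt{(\mathcal N^2+2)\,\delta}+\delta/2}{1+\cos L}. \tag{16}$$
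*If $\delta=0$ then $\rho(t)=\gamma_R(t)$, even when $\mathcal N=\infty$.*

*(b) The best constant satisfies*
$$\frac{\mathcal N-3}{\sqrt2}\le(1+\cos\theta)\,\kappa\le\sqrt{\mathcal N^2+2}. \tag{17}$$
*In particular, $\kappa$ is finite if and only if $\mathcal N$ is finite.*

*Proof.* The upper bound in (b) follows from (a). The lower bound is proved in Appendix B.

For (a), let $R$ be the block of $C$ from $\ell^2(I_1)$ to $\ell^2(I_2)$, and let $Y=C-\Pi-\Pi^\perp C\Pi^\perp$. Then $bYa^\dagger=b(C-\Pi-R)a^\dagger$. Since $C$ is a contraction,
$$\|Y\|_\lambda^2=\|\Lambda^{1/2}(C-1)\|_2^2+\|(C-1)\Lambda^{1/2}\|_2^2\le4(\cos\theta-c).$$
As $\Pi^\perp Y\Pi^\perp=0$, we have $|\operatorname{tr}ObYa^\dagger|\le\|a^\dagger Ob\|_*\|Y\|_\lambda$. Therefore
$$\|bYa^\dagger\|_1\le2\mathcal N\sqrt{\cos\theta-c}. \tag{18}$$

Fix $t$ and drop it from $\alpha_t,\beta_t$. Consider the positive operators
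$$A=\bar W_t\bar W_t^\dagger=\alpha^2\rho_1+\beta^2\rho_2+\alpha\beta(bCa^\dagger+\text{h.c.}),\qquad B=A-\alpha\beta(bYa^\dagger+\text{h.c.}).$$
Their normalizations are $\hat A=[\bar W_t]$ and $\hat B=\gamma_R(\tau(t))$. The identity $\alpha^2+\beta^2+2\alpha\beta\cos L=1$ gives
$$1\le\operatorname{tr}A=1+2\alpha\beta(c-\cos L)\le\operatorname{tr}B=1+2\alpha\beta\delta,\qquad \alpha\beta\le h_L:=\frac1{2+2\cos L}.$$
Hence $\hat B-\hat A\le(B-A)/\operatorname{tr}B$. Taking traces of positive parts and using (18),
$$D(\hat A,\hat B)\le\operatorname{tr}(B-A)_+=\tfrac12\|B-A\|_1+\tfrac12\operatorname{tr}(B-A)\le2h_L\mathcal N\sqrt{\cos\theta-c}+h_L\delta .$$
By (2) and (10), $D(\rho(t),\hat A)\le\sqrt{2h_L(c-\cos L)}$. Adding the two bounds and using Cauchy–Schwarz gives $\sqrt{(2h_L+4h_L^2\mathcal N^2)\delta}+h_L\delta$, which implies (16).

If $\delta=0$, then $y=0$ and $\|Y\|_\lambda=0$. Thus $Y=0$ and $\rho(t)=\gamma_R(t)$. ∎

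The case $\delta=0$ is the exact classification. The shortest arcs are the curves (4), and there is a single one if and only if $I_1$ or $I_2$ is empty. This means
$$\operatorname{ran}\sqrt{\rho_1}\cap\ker\rho_2=\{0\}\quad\text{or}\quad\operatorname{ran}\sqrt{\rho_2}\cap\ker\rho_1=\{0\}.$$
In finite dimension this is the criterion conjectured in [7], in agreement with [8–10].

Two simple bounds on $\mathcal N$ are useful. First, $\|a^\dagger Ob\|_2\le1$ gives $\mathcal N^2\le1/\inf_{k\in I}\lambda_k$, so $\mathcal N$ is finite in finite dimension. The second bound is the counterpart of the variance inequalities of [12,13].

**Lemma 4.** *If $\rho_2=M\rho_1M$ with $M\ge0$ bounded, then the shortest arc is unique and $\mathcal N^2\le\|M\|$.*

*Proof.* We have $(a^\dagger Ma)^2=a^\dagger\rho_2a=\Lambda^2$, so $a^\dagger Ma=\Lambda$. Thus $M^{1/2}a=J'\Lambda^{1/2}$ for a partial isometry $J'$. From $b\Lambda=\rho_2a=Ma\Lambda$ we get $b\Pi=Ma$. Since $\|Ma\|_2=1=\|b\|_2$, it follows that $b\Pi^\perp=0$, so $I_2$ is empty. Finally $b=M^{1/2}J'\Lambda^{1/2}$ yields $\|a^\dagger Ob\|_*\le\|a^\dagger OM^{1/2}J'\|_2\le\|M\|^{1/2}$. ∎

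## V. Universal stability with movable end states

We now let the ends of the arc move, and require instead that it pass through a prescribed state $\rho(s)$ of the evolution, $0<s<L$. With $X_t$ as in (6), define
$$\sigma(t)=\frac{X_tX_s^{-1}\,\rho(s)\,X_s^{-1}X_t}{\operatorname{tr}\big(X_tX_s^{-1}\rho(s)X_s^{-1}X_t\big)} \tag{19}$$
for $0<t<L$, and extend it to the ends by continuity. It depends only on $\rho_1$, $\rho_2$, $\rho(s)$, $s$ and $L$, once $E_1,E_2$ are chosen.

**Theorem 2.** *Consider any evolution of cost $L<\pi$, and let $0<s<L$.*

*(a) The curve $\sigma$ runs along a shortest arc, possibly reduced to a point, and $\sigma(s)=\rho(s)$. For $s\le t\le L$,*
$$1-F(\rho(t),\sigma(t))\le2\delta\,\frac{\sin t\,\sin(t-s)}{\sin L\,\sin s}. \tag{20}$$
*For $t\le s$ the same holds with $(s,t)$ replaced by $(L-s,L-t)$ on the right. If $L\le\pi/2$ and $s=L/2$, then $F(\rho(t),\sigma(t))\ge1-2\delta$ for all $t$.*

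*(b) For every $0<s<t\le L<\pi/2$, the coefficient of $\delta$ in (20) is optimal. It cannot be lowered even if $\sigma(t)$ may be any point of any shortest arc having $\rho(s)$ as an interior point.*

*Proof.* Part (b) is proved by a qutrit example in Sec. VII A.

For (a), let $M=X_tX_s^{-1}$. Then $\sigma(t)=[MW_s]$, and
$$MW_s=\alpha_tZ_1+\beta_tZ_2,\qquad Z_i=E_iX_s^{-1}W_s .$$
Since $E_1$, $E_2$ and $X_s$ commute, $Z_1^\dagger Z_2\ge0$. As $\beta_t/\alpha_t$ increases with $t$, the curve $\sigma$ runs along a shortest arc. It is constant if $Z_1$ or $Z_2$ vanishes.

Let $t\ge s$ and $w=\alpha_s\beta_t-\alpha_t\beta_s=\sin(t-s)/\sin L\ge0$. From (6),
$$\alpha_t-\alpha_sM=-wE_2X_s^{-1},\qquad\beta_t-\beta_sM=wE_1X_s^{-1}. \tag{21}$$
Using $W_0=E_1zV_1$ and $W_L=E_2zV_2$, we obtain
$$W_t-MW_s=y_t-My_s+wX_s^{-1}G\,\Xi .$$
We apply (11) with $A_1=-M$, $A_2=1$ and $B=wX_s^{-1}G$. By (21), $B^2=-(\alpha_t-\alpha_sM)(\beta_t-\beta_sM)$. The operator on the right of (11) therefore simplifies:
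$$\alpha_s\beta_sM^2-2\beta_s\alpha_tM+\alpha_t\beta_t+B^2=wM .$$
The second identity in (21) also shows that
$$0\le M\le\beta_t/\beta_s=\sin t/\sin s. \tag{22}$$
Hence $\|W_t-MW_s\|_2^2\le2\delta w\sin t/\sin s$, and (20) follows from (2). The case $t\le s$ follows by reversing time and exchanging $E_1$ and $E_2$. ∎

If the arc need not pass through a prescribed state, the uniform constant can be reduced. Take $Z_t=X_t(W_0+W_L)$, which again defines a shortest arc. Then $W_t-Z_t=y_t+(\beta_t-\alpha_t)G\Xi$. Since $G^2\le1/4$, inequality (11) gives
$$1-F(\rho(t),[Z_t])\le\frac{\delta\,(\alpha_t+\beta_t)^2}{2}\le\frac{\delta}{1+\cos L}. \tag{23}$$
We do not know whether this last constant is optimal.

Theorem 2 adds a remainder term to the speed limit. Let $r_k(\rho)$ be the total weight of $\rho$ outside its $k$ largest eigenvalues.

**Corollary.** *Suppose that $L\le\pi/2$ and that $\rho(s)$ has rank at most $k$ for some $0<s<L$. Then, for every $t\in(s,L]$,*
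$$\frac{t_f\overline{\Delta E}}{\hbar}=L\ \ge\ d(\rho_1,\rho_2)+\frac{\sin s}{2\sin t\,\sin(t-s)}\;r_k(\rho(t)). \tag{24}$$

*Proof.* By (19), $\sigma(t)$ has rank at most $k$. If $P$ is its support projector, then $F(\rho(t),\sigma(t))\le\operatorname{tr}P\rho(t)\le1-r_k(\rho(t))$. Combine this with (20) and $\delta\le(L-\theta)\sin L$. ∎

Passing through a low-rank state and later populating further levels thus causes a delay that can be read off from the spectra.

## VI. Regularization by faithful states

Hypothesis 1 of [7] asserts that every shortest arc is the limit, as $\varepsilon_1,\varepsilon_2\to0$, of the arcs joining two smooth families of faithful states $\rho_1(\varepsilon_1)$ and $\rho_2(\varepsilon_2)$. The evidence given there that every contraction $R$ is reached is numerical, and concerns pure states with $\varepsilon_1=\varepsilon_2$.

Fix a faithful state $\nu$ and a contraction $R$. For $0<\varepsilon_i\le1$ put $\tau_1=\theta\varepsilon_1/3$, $\tau_2=\theta-\theta\varepsilon_2/3$, and
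$$\rho_i(\varepsilon_i)=(1-\varepsilon_i^4)\,\gamma_R(\tau_i)+\varepsilon_i^4\,\nu,\qquad i=1,2. \tag{25}$$
These states are faithful, depend analytically on $\varepsilon_i$, and tend to $\rho_i$.

**Theorem 3.** *Let $\gamma^\varepsilon$ be the shortest arc from $\rho_1(\varepsilon_1)$ to $\rho_2(\varepsilon_2)$, of length $\theta_\varepsilon$. As $\varepsilon=\max(\varepsilon_1,\varepsilon_2)\to0$,*
$$\sup_{0\le x\le1}D\big(\gamma^\varepsilon(x\theta_\varepsilon),\gamma_R(x\theta)\big)=O(\sqrt\varepsilon).$$

*Proof.* The states $\rho_i'=\gamma_R(\tau_i)$ are at distance $\theta'=\tau_2-\tau_1$. By (7), $\rho_2'=M\rho_1'M$ with $M=X_{\tau_2}X_{\tau_1}^{-1}$. By (22) and its time reversal,
$$\|M\|\le\tau_2/\tau_1\le3/\varepsilon_1,\qquad\|M^{-1}\|\le(\theta-\tau_1)/(\theta-\tau_2)\le3/\varepsilon_2 .$$
Apply Lemma 4 in the more favorable direction. The pair $(\rho_1',\rho_2')$ has $\mathcal N^2\le3/\varepsilon$, and its only shortest arc is the restriction of $\gamma_R$ to $[\tau_1,\tau_2]$.

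Since $\rho_i(\varepsilon_i)\ge(1-\varepsilon^4)\rho_i'$, we have $F(\rho_i',\rho_i(\varepsilon_i))\ge1-\varepsilon^4$. Hence $d(\rho_i',\rho_i(\varepsilon_i))\le2\varepsilon^2$.

Now go from $\rho_1'$ to $\rho_1(\varepsilon_1)$ along a shortest arc, follow $\gamma^\varepsilon$, and go from $\rho_2(\varepsilon_2)$ to $\rho_2'$ along a shortest arc. This evolution has cost at most $\theta'+8\varepsilon^2$. By Theorem 1(a), it stays within trace distance $O(\sqrt{\varepsilon^{-1}\varepsilon^2})=O(\sqrt\varepsilon)$ of the restriction of $\gamma_R$. The time parametrizations involved differ by $O(\varepsilon)$, which proves the claim. ∎

By Theorem 1 every shortest arc is some $\gamma_R$. The hypothesis therefore holds for all ranks, with no constraint on the ratio $\varepsilon_1/\varepsilon_2$.

## VII. Examples

### A. Qutrits: optimality in Theorem 2

Let $\rho(u)=\operatorname{diag}(x_1^2,x_2^2,x_3^2)$, where $x(u)$ is a unit vector with nonnegative entries. The Bures distance between two such states is the angle between the vectors. Given $0<s<t\le L<\pi/2$ and a small $\varphi>0$, let $x(u)$ move at unit speed along three great circles.

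1. For $0\le u\le s$, take $x(u)=(\cos u,\sin u,0)$.
2. For $s\le u\le t$, take $x(u)=\cos(u-s)\,x(s)+\sin(u-s)\,(-\cos\varphi\sin s,\ \cos\varphi\cos s,\ \sin\varphi)$.
3. For $t\le u\le L$, move directly away from $x(0)$.

The entries remain nonnegative. One has $x_1(t)=\cos t+(1-\cos\varphi)\sin s\sin(t-s)$ and $\theta=\arccos x_1(t)+L-t$. Hence
$$L-\theta=\frac{\sin s\,\sin(t-s)}{2\sin t}\,\varphi^2+O(\varphi^4).$$
The right-hand side of (20) is therefore $\sin^2(t-s)\,\varphi^2+O(\varphi^4)$.

The state $\rho(s)$ has rank 2. By Theorem 1 and (7), a shortest arc having it as an interior point consists of states $\sigma$ of rank at most 2. For each of them,
$$1-F(\rho(t),\sigma)\ge r_2(\rho(t))=\sin^2(t-s)\sin^2\varphi .$$
The ratio of the two sides of (20) thus tends to 1 as $\varphi\to0$. This proves Theorem 2(b), and shows that the coefficient in (24) is optimal as well.

### B. Pure states and two qubits

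For non-orthogonal pure states, (14) gives $\mathcal N^2=1/(2\cos\theta)$. This quantifies the instability seen in Sec. II A. For orthogonal states of any rank the sum in (14) is empty, so $\mathcal N=0$.

Consider next the two-qubit states studied in [7],
$$\rho_1=p|10\rangle\langle10|+(1-p)|11\rangle\langle11|,\qquad\rho_2=q|\Psi_+\rangle\langle\Psi_+|+(1-q)|00\rangle\langle00|,$$
with $0<p,q<1$ and $|\Psi_+\rangle=(|01\rangle+|10\rangle)/\sqrt2$. Each of $I,I_1,I_2$ has one element, and the nonzero singular value is $\lambda=\sqrt{pq/2}$. The shortest arcs form a disc. The sum in (14) equals
$$\lambda^{-1}\Big(\tfrac{pq}{2}|\langle10|O|\Psi_+\rangle|^2+p(1-q)|\langle10|O|00\rangle|^2+(1-p)q\,|\langle11|O|\Psi_+\rangle|^2\Big).$$
The three matrix elements belong to an arbitrary $2\times2$ contraction, whose rows and columns have norm at most 1. The maximum is attained at a diagonal or antidiagonal unitary, so
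$$\mathcal N^2=\sqrt{\frac2{pq}}\ \max\Big\{\frac{pq}2,\ p+q-2pq\Big\}.$$
The family of arcs becomes unstable when $p\to0$ at fixed $q$. It remains stable when $p=q\to0$, since then $\mathcal N^2\to2\sqrt2$, although $\lambda\to0$ in both limits. The smallest singular value alone does not determine stability.

### C. Infinite dimensions

Let $\rho_1$ and $\rho_2$ be diagonal in a basis $\{|m,\pm\rangle\}_{m\ge1}$, and let $Z$ be a normalization constant. Give $\rho_1$ the eigenvalues $Z2^{-m}$ on $|m,+\rangle$ and $Z8^{-m}$ on $|m,-\rangle$, and exchange these for $\rho_2$. Both states are faithful, so the shortest arc is unique.

The singular values are $Z4^{-m}$. For $O=\sum_m|m,+\rangle\langle m,-|$, each $m$ contributes $Z/2$ to (14), so $\mathcal N=\infty$. By Theorem 1(b), no $\sqrt\delta$ estimate with fixed end states holds for this pair, despite uniqueness. Theorem 2 still applies with its universal constant.

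## VIII. Conclusions and perspectives

We have extended the classification of shortest Bures arcs to evolutions that only approach the MT bound. With fixed end states, stability in trace distance is governed by the single number $\mathcal N$. It is a separate property from uniqueness: a continuum of arcs can be stable, and a unique arc can be unstable. With movable end states, every nearly optimal evolution is close to an optimal one, with a constant independent of the system. Measured values of $t_f\overline{\Delta E}$ and of the end states thus constrain the whole trajectory.

Three questions remain open. The first is the exact value of $\kappa$ within the window (17). The second is the best constant in (23). The third is a two-sided estimate like (17) with the Bures distance in place of the trace distance.

## Appendix A: Proof of Lemma 2

**Step 1: finitely many times.** Let $t_0<\dots<t_m$. We construct operators $V_{t_j}$ from an ancilla to $\mathcal H$ with $V_{t_j}V_{t_j}^\dagger=1$, starting from $V_{t_0}=1$.

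Let $U$ be the partial isometry in the polar decomposition of $\sqrt{\rho(t_{j+1})}\sqrt{\rho(t_j)}$. Add a copy of $\mathcal H$ to the ancilla, extend the previous operators by zero, and set
$$V_{t_{j+1}}=(UV_{t_j},\ 1-UU^\dagger).$$
Then $V_{t_{j+1}}V_{t_{j+1}}^\dagger=1$ and $V_{t_{j+1}}V_{t_j}^\dagger=U$. Consecutive amplitudes $\sqrt{\rho(t_j)}V_{t_j}$ therefore have overlap $\cos d(\rho(t_j),\rho(t_{j+1}))$, and their distance is at most $t_{j+1}-t_j$. By the triangle inequality, for all $s,t$ in the partition,
$$\operatorname{Re}\operatorname{tr}\big(\sqrt{\rho(s)}\sqrt{\rho(t)}\,V_tV_s^\dagger\big)\ge1-\tfrac12(t-s)^2. \tag{A1}$$

**Step 2: passage to the limit.** Apply Step 1 to the dyadic partitions of $[0,L]$. Along a diagonal subsequence, the contractions $V_tV_s^\dagger$ converge in the weak operator topology for all dyadic $s,t$. The limits $C_{ts}$ form a positive-definite operator-valued kernel with $C_{tt}=1$. Every such kernel factorizes as $C_{ts}=V_tV_s^\dagger$, with new operators $V_t$ on a common Hilbert space (Kolmogorov decomposition [21]).

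Since $\sqrt{\rho(s)}\sqrt{\rho(t)}$ is trace class, (A1) survives the limit. Thus $W_t=\sqrt{\rho(t)}V_t$ is 1-Lipschitz on the dyadic times. Its continuous extension is an amplitude of $\rho(t)$ for every $t$. ∎

## Appendix B: Proof of the lower bound in Theorem 1

We may assume $\mathcal N>3$. We construct evolutions whose midpoints are far from the midpoints of all the arcs $\gamma_R$.

**Step 1: taking the Hermitian part loses little.** Let $P_2$ be the spectral projector of $E_2$ for $(1/2,1]$, and let $P_1=1-P_2$. By (5),
$$P_1b=P_1(E_2/E_1)^{1/2}J\Lambda^{1/2},\qquad P_2a=P_2(E_1/E_2)^{1/2}J\Lambda^{1/2}.$$
The factors in front of $\Lambda^{1/2}$ are contractions. So for any bounded $Y$, the operator $H=bYa^\dagger$ satisfies
$$\|P_1H\|_1\le n_1:=\|\Lambda^{1/2}Y\|_2,\qquad\|HP_2\|_1\le n_2:=\|Y\Lambda^{1/2}\|_2 .$$
Discarding the diagonal blocks does not increase the trace norm. Using also $H=P_2HP_1+P_1H+P_2HP_2$, we get
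$$\tfrac12\|H+H^\dagger\|_1\ge\|P_2HP_1\|_1-\|P_1HP_2\|_1\ge\|H\|_1-n_1-n_2-\min(n_1,n_2).$$
Since $n_1+n_2\le\sqrt2\|Y\|_\lambda$, this gives
$$\tfrac12\|H+H^\dagger\|_1\ge\|H\|_1-\tfrac3{\sqrt2}\|Y\|_\lambda. \tag{B1}$$

**Step 2: choice of an extremal arc.** Fix $0<m<\mathcal N/\sqrt2$. Choose a contraction $O$ such that $T=a^\dagger Ob$ satisfies $\|T\|_*>\sqrt2\,m$.

The trace-class block $T_0=\Pi^\perp T\Pi^\perp$ maps $\ell^2(I_2)$ to $\ell^2(I_1)$ and vanishes on $\ell^2(I_1)$. Choose a contraction $R_0$ with $\operatorname{tr}T_0R_0=\|T_0\|_1$, and set $V_\phi=\Pi+e^{-i\phi}\tilde R_0$. This operator is unitary and $V_\phi\Lambda=\Lambda$. For every contraction $R$,
$$\operatorname{Re}\,e^{i\phi}\operatorname{tr}T(\Pi+R)\le\operatorname{Re}\,e^{i\phi}\operatorname{tr}TV_\phi. \tag{B2}$$

**Step 3: choice of a perturbation.** Let $\Gamma_\phi=ie^{i\phi}V_\phi T$. Outside the block $\Pi^\perp(\cdot)\Pi^\perp$, which does not contribute to $\|\cdot\|_*$, we have
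$$\Gamma_\phi=e^{i\phi}\Gamma'+\Gamma'',\qquad\Gamma'=i\Pi T,\qquad\Gamma''=i\tilde R_0\Pi^\perp T\Pi .$$
Since $\tilde R_0$ is unitary on $\ker\Lambda$, one has $\|\Gamma'\|_*^2+\|\Gamma''\|_*^2=\|T\|_*^2$.

Let $S_\phi=(\Gamma_\phi+\Gamma_\phi^\dagger)/2$, and average $|(S_\phi)_{jk}|^2$ over $\phi\in\{0,\pi/2,\pi,3\pi/2\}$. The phase-dependent cross terms cancel, and $\Gamma''$ and its adjoint occupy different blocks. The average of $\|S_\phi\|_*^2$ is therefore $\|T\|_*^2/2$. Fix $\phi$ with $\|S_\phi\|_*>m$.

Take $K_{jk}$ proportional to $(S_\phi)_{jk}/(\lambda_j+\lambda_k)$ on a large finite symmetric set of pairs with $\lambda_j+\lambda_k>0$, and zero elsewhere. After normalization we obtain a bounded self-adjoint $K$ such that
$$\|K\|_\lambda^2=2\operatorname{tr}\Lambda K^2=1,\qquad\operatorname{Re}\operatorname{tr}\Gamma_\phi K\ge m. \tag{B3}$$

**Step 4: the evolution.** For small $\eta>0$ let $C_\eta=e^{i\eta K}V_\phi$. Then $bC_\eta$ is an amplitude of $\rho_2$. The great circle arc from $a$ to $bC_\eta$ defines an evolution from $\rho_1$ to $\rho_2$ whose cost $L$ satisfies
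$$\cos L=\operatorname{Re}\operatorname{tr}\Lambda C_\eta=\operatorname{tr}\Lambda\cos(\eta K).$$
By (B3), $\delta=\eta^2/4+O(\eta^4)$. The midpoint of this evolution is
$$\rho(L/2)=h_L\big(\rho_1+\rho_2+(bC_\eta a^\dagger+\text{h.c.})\big).$$

Let $R$ be any contraction, $Y=C_\eta-\Pi-R$, and $H=bYa^\dagger$. All error terms below are uniform in $R$. Comparing with (4),
$$D\big(\rho(L/2),\gamma_R(\theta/2)\big)=\tfrac12h_\theta\|H+H^\dagger\|_1+O(\eta^2).$$
Since $C_\eta$ is unitary, $\|Y\|_\lambda=2\sqrt\delta=\eta+O(\eta^3)$. By (B2) and (B3),
$$\|H\|_1\ge\operatorname{Re}\,e^{i\phi}\operatorname{tr}TY\ge\operatorname{Re}\,e^{i\phi}\operatorname{tr}T(e^{i\eta K}-1)V_\phi\ge m\eta+O(\eta^2).$$
Inserting these estimates in (B1) gives
$$\inf_RD\big(\rho(L/2),\gamma_R(\theta/2)\big)\ge\frac{m-3/\sqrt2}{1+\cos\theta}\,\sqrt\delta+O(\delta).$$
Letting $\eta\to0$ and then $m\uparrow\mathcal N/\sqrt2$ proves the lower bound in (17), including the case $\mathcal N=\infty$. ∎
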